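\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Oo}{\mathcal O}
\newcommand{\D}{\mathcal D}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Nn}{\mathcal N}
\newcommand{\T}{\mathcal T}
\newcommand{\B}{\mathcal B}
\newcommand{\am}{\mathfrak a}
\newcommand{\pp}{\mathbf p}
\newcommand{\qq}{\mathbf q}
\newcommand{\rr}{\mathbf r}
\newcommand{\xx}{\mathbf x}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The Stark effect on $H_2^+$ with moving nuclei]{The Stark effect on $H_2^+$ with moving nuclei:\\ the lifetime in a weak uniform field}
\author{Claude}
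\date{Autonomous unpublished manuscript}

\begin{abstract}
We treat the ion $H_2^+$ as a Coulomb three-body system with finite masses in a uniform electric field $F$, and we prove the weak-field asymptotics of its ground state width, including the prefactor. The molecule decays by Coulomb explosion. Oppenheimer's law fails by a stretched exponential factor $\exp(-BF^{-1/3})$, which is absent for $HD^+$.
\end{abstract}

\maketitle

\section{Introduction}

We ask how long the ion $H_2^+$ survives in a weak uniform electric field.

For the hydrogen atom the answer is Oppenheimer's law \cite{Op,LL}: the width of the resonance behaves like $CF^{\gamma}e^{-A/F}$. Harrell and Simon \cite{HaS} proved this by separation of variables. For many-body systems the bound states are known to turn into resonances \cite{GG,HS}, and exponential upper bounds on the widths are available \cite{Si,Wa}. For the molecular ion, the usual approach since Hiskes \cite{Hi} has been the Born--Oppenheimer approximation. Grecchi, Kova\v r\'\i k, Martinez, Sacchetti and Sordoni \cite{GKMSS} made it rigorous and found narrow resonances near the vibrational levels. In their model the external potential is cut off and follows the nuclear axis, and the shape of the electronic curves is assumed. Their result leaves open both the size of the width and whether it vanishes.

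Tolstikhin and Madsen \cite{TM} observed that the Born--Oppenheimer approximation cannot give the ionization rate in weak fields, because the nuclei move while the electron tunnels. Svensmark, Tolstikhin and Madsen \cite{STM} then wrote the rate formally, for a fixed molecular axis, as an integral over the nuclear energy of an Oppenheimer factor times a field-free coefficient. This is the closest antecedent of our formula. We know of no previously published proof of an asymptotic law for the Stark width of a molecule with moving nuclei.

We work with the exact Hamiltonian
\begin{equation}\label{HF}
H_F=H-Fx,\qquad H=-\Delta+V\quad\text{on }L^2(\R^6),
\end{equation}
where $V$ is the sum of the three Coulomb interactions and the centre of mass has been removed. The masses are fixed, the nuclei vibrate and rotate freely, and the field is not cut off. Let $-\kappa^2$ be the ground state energy and $M$ the proton mass. We prove (see Theorem \ref{main}) that the width of $H_2^+$ satisfies
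\begin{equation}\label{law}
\Gamma(F)\sim C\,F^{\frac{11}6-\frac Z\kappa}\exp\left(-\frac{4\kappa^3}{3F}-3\Big(\frac{\pi^2M\kappa}{2F}\Big)^{1/3}\right),\qquad F\to0^+,
\end{equation}
where $Z=4\sqrt{M/(2M+1)}$ and $C>0$ is expressed through the field-free ground state. The same law holds for $D_2^+$ and $T_2^+$. For unequal nuclear masses we prove that the second term of the exponent is absent. We also find the momentum distribution of the fragments (Theorem \ref{fragments}): the protons fly apart with an energy of order $F^{2/3}$. Thus in weak fields the ground state does not decay through the dissociation $H+p$ described by the Born--Oppenheimer curves.

The new term has a simple origin. Leaving the protons with relative energy $k^2$ costs a factor $e^{-2\kappa k^2/F}$ in the tunnelling of the electron. On the other hand, protons that start close together reach such a state only with the Gamow factor $e^{-\pi\sqrt M/k}$. The best compromise is the Gamow peak of thermonuclear reaction rates \cite{GT}, at inverse temperature $2\kappa/F$.

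Agmon estimates \cite{Ag} alone cannot prove \eqref{law}, since in this problem they lose a factor $e^{CF^{-1/3}}$. We use them only to confine the wave function to a tube. Inside the tube, the positivity of the nuclear heat semigroup gives a majorant with no loss. The splitting into an interior and an exterior problem is in the spirit of Helffer and Sj\"ostrand \cite{HeSj}. Beyond the barrier we combine the Avron--Herbst formula \cite{AH} with a Dollard phase \cite{Do}. The errors are controlled by a bound on the real axis, which we deduce from complex scaling by the maximum principle argument of Tang and Zworski \cite{TZ}.

The plan is the following.

In Section 2 we describe the model, state two hypotheses and verify them for the ground state of all six isotopic forms of the ion.

In Section 3 we define the resonance and estimate the resolvent of a regularized operator $\widetilde H_F$.

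In Section 4 we construct a quasimode in the classically forbidden region.

In Section 5 we reduce to ordinary differential equations and compute the quasimode at the exit from the barrier.

In Section 6 we compare $\widetilde H_F$ with a separable operator $H_F^0$.

In Section 7 we collect these results into the main theorems.

\subsection{Notations}
\begin{itemize}
\item[-] $X=(x,Y)\in\R\times\R^5$, where $x$ is the coordinate in \eqref{HF}; $\mathbf e=(1,0)$ and $\langle X\rangle=(1+|X|^2)^{1/2}$;
\item[-] $\varphi$ is the field-free eigenfunction, with eigenvalue $E_0=-\kappa^2$;
\item[-] $K$ is the transversal operator \eqref{K}, and $\hat g$ is the transform \eqref{hat} that diagonalizes it;
\item[-] $T=-\partial_x^2+K$ and $H_F^0=T-Fx$;
\item[-] $\widetilde H_F=H_F+P$, where $P=|\varphi\rangle\langle\varphi|$, and $\widetilde R(z)=(\widetilde H_F-z)^{-1}$;
\item[-] $n(x)=(\kappa^2-Fx)^{1/2}$, $S(x)=\int_0^xn$ and $x_F=\kappa^2/F-F^{-1/3}$;
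\item[-] $\|\cdot\|$ is the $L^2$ norm, and $\|g(x)\|$ is the norm of $g(x,\cdot)$ in $L^2(\R^5)$;
\item[-] $C$ and $c$ are positive constants independent of $F$, $a\asymp b$ means $cb\le a\le Cb$, and $o(1)$ refers to $F\to0^+$.
\end{itemize}

\section{The model}

\subsection{The three-body problem}

We use atomic units. The nuclei have positions $\xx_1,\xx_2$, masses $M_1,M_2$ and charge $+1$. The electron has position $\xx_3$, mass $M_3=1$ and charge $-1$. In a uniform field of strength $\mathcal E$ the centre of mass separates exactly. We give the space $\{\sum M_j\xx_j=0\}\simeq\R^2\otimes\R^3$ the metric $\sum2M_j|\xx_j|^2$, and we choose orthonormal coordinates $X=(\rr,\qq)\in\R^3\times\R^3$ such that $\rr$ is a positive multiple of the dipole $\xx_1+\xx_2-\xx_3$. We write $\rr=(x,y)$, with $x$ along the field, and $Y=(y,\qq)$. The Hamiltonian is then \eqref{HF}, with
\[
V=\frac{g_0}{|X^0|}-\frac{g_1}{|X^1|}-\frac{g_2}{|X^2|},\qquad F=\mathcal E\sqrt{\frac{\mathfrak m}2},\qquad \mathfrak m=\sum_j\frac1{M_j}-\frac1{\sum_jM_j}.
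\]
The index $0$ refers to the pair of nuclei, and $a=1,2$ to the pair formed by nucleus $a$ and the electron. For each pair, $g_a^2$ is twice the reduced mass, and $X^a$ is $g_a$ times the relative position. We have $X^a=s_a\rr+c_a\qq$ with $s_a^2+c_a^2=1$, and we denote by $X_a=c_a\rr-s_a\qq$ the coordinate along the collision plane $\{X^a=0\}$. Any two of the three planes meet only at $0$.

The number $s_a$ is proportional to the difference of the charge-to-mass ratios in the pair. Hence $s_1s_2\ne0$, and $s_0=0$ if and only if $M_1=M_2$. Moreover $c_1^2=(1/M_2-1/\sum M_j)/\mathfrak m$, and similarly for $c_2$, so that
\begin{equation}\label{cstar}
c_*:=\max(|c_1|,|c_2|)\le\min(M_1,M_2)^{-1/2}.
\end{equation}
The operator $H_F$ is essentially self-adjoint on $C_0^\infty$. The essential spectrum of $H$ starts at $\Sigma=\min(\Sigma_1,\Sigma_2)$, where $\Sigma_a=-g_a^2/4>-1/2$.

\smallskip
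{\bf Hypothesis 1.} {\it $E_0=-\kappa^2<\Sigma$ is a simple eigenvalue of $H$, with real normalized eigenfunction $\varphi$.}

\smallskip
{\bf Hypothesis 2.} {\it The dissociation energy $E_d=\Sigma-E_0$ satisfies $c_*\kappa^3<E_d^{3/2}$.}

\begin{remark}\sl
The tunnelling action along the $x$-axis, where all three particles separate, is $2\kappa^3/3F$. The action for dissociation along the plane $\{X^a=0\}$ is $2(\Sigma_a-E_0)^{3/2}/(3|c_a|F)$. For equal masses, Hypothesis 2 says exactly that the first action is the smaller one.
\end{remark}

\subsection{The escape channel}

We set
\[
\begin{array}{lll}
\beta=g_0=\sqrt M,&Z=g_1/|s_1|+g_2/|s_2|=4\sqrt{M/(2M+1)}&\text{if }M_1=M_2=M,\\[2pt]
\beta=0,&Z=g_1/|s_1|+g_2/|s_2|-g_0/|s_0|&\text{if }M_1\neq M_2,
\end{array}
\]
and
\begin{equation}\label{K}
K=-\Delta_Y+\beta/|\qq|,\qquad U=V-\beta/|\qq| .
\end{equation}
In a narrow cone $\{|Y|\le cx\}$ the function $U$ is smooth and homogeneous of degree $-1$, and $U(x,0)=-Z/x$. Therefore
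\begin{equation}\label{U}
|U+Z/x|\le C|Y|/x^2\quad\text{in this cone.}
\end{equation}

For $\pp=(\mathbf l,k\omega)\in\R^2\times\R^3$, with $k>0$ and $\omega\in S^2$, let
\[
\Phi_\pp(Y)=e^{i\pp\cdot Y}\,{}_1F_1\Big(\frac{i\beta}{2k};1;-ik(|\qq|+\omega\cdot\qq)\Big),\qquad \Nn(k)^2=\frac{\pi\beta/k}{e^{\pi\beta/k}-1},
\]
with $\Nn=1$ if $\beta=0$. By the completeness of the repulsive Coulomb waves \cite{Do,LL}, the map
\begin{equation}\label{hat}
g\mapsto\hat g(\pp)=(2\pi)^{-5/2}\Nn(k)\int\overline{\Phi_\pp(Y)}\,g(Y)\,dY
\end{equation}
is unitary on $L^2(\R^5)$ and turns $K$ into multiplication by $|\pp|^2$.

\begin{lemma}\label{coul}\sl
For $|\pp|\le1$ one has $|\Phi_\pp(Y)|\le e^{C\sqrt{|\qq|}}$. As $\pp\to0$, $\Phi_\pp-\psi_\omega\to0$ locally uniformly in $Y$ and uniformly in $\omega$, where
\[
\psi_\omega(\qq)=I_0\big(\sqrt{2\beta(|\qq|+\omega\cdot\qq)}\big)\ge1,\qquad K\psi_\omega=0 .
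\]
\end{lemma}

\begin{proof}
The function $\phi(s)=e^{iks^2/2}{}_1F_1(i\beta/2k;1;-iks^2)$ solves
\[
\phi''+\phi'/s+(k^2s^2-2\beta-2ik)\phi=0,\qquad\phi(0)=1,\quad\phi'(0)=0 .
\]
For $k\le1$ the quantity $N=|\phi'|^2+(1+k^2s^2)|\phi|^2$ satisfies $N'\le CN$, which gives the bound. The limit follows from the power series of ${}_1F_1$.
\end{proof}

We shall need the integral
\[
\mathcal I_F=\int_{\R^5}\Nn(k)^2e^{-2\kappa|\pp|^2/F}d\pp .
\]
If $\beta=0$, it equals $(\pi F/2\kappa)^{5/2}$. If $\beta>0$, the phase $\pi\beta/k+2\kappa k^2/F$ has its minimum $BF^{-1/3}$ at $k_*$, with second derivative $12\kappa/F$ there, where
\[
k_*=(\pi\beta F/4\kappa)^{1/3},\qquad B=3(\pi^2\beta^2\kappa/2)^{1/3}.
\]
Laplace's method then gives
\begin{equation}\label{IF}
\mathcal I_F\sim\frac{2\pi^3\beta}{\kappa}\,k_*F\Big(\frac{\pi F}{6\kappa}\Big)^{1/2}e^{-BF^{-1/3}}\qquad(\beta>0).
\end{equation}

\subsection{The physical molecules}

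\begin{proposition}\label{phys}\sl
If $M_1,M_2\ge1800$, the ground state of $H$ satisfies Hypotheses 1 and 2.
\end{proposition}

\begin{proof}
Let $R=|\xx_1-\xx_2|$, and let $\phi$ be $\exp(-\frac23|\xx_3-\xx_1|-\frac23|\xx_3-\xx_2|)$, normalized in $L^2(d\xx_3)$. In prolate spheroidal coordinates one finds that its clamped-nuclei energy, including $1/R$, is
\[
\frac{4(3-s-3s^2)}{3s(s^2+3s+3)},\qquad s=\frac{4R}3 .
\]
This is at most $-0.56$ for $2\le s\le3$, because $1.68s^3-6.96s^2+1.04s+12$ is convex there and negative at both ends.

Multiply $\phi$ by $R^{-1}\sin(\frac{4\pi}3(R-\frac32))$ for $\frac32\le R\le\frac94$, and by $0$ elsewhere. For $j=1,2$ we have $\int\phi\nabla_{\xx_j}\phi\,d\xx_3=0$ and $\int|\nabla_{\xx_j}\phi|^2d\xx_3\le4/9$. So the nuclear kinetic energy of this trial function is at most $(16\pi^2+4)/(9\cdot1800)<0.01$.

Hence $E_0:=\inf\operatorname{Sp}(H)<-0.55<\Sigma$, and $E_0$ is a simple eigenvalue with a positive eigenfunction. Finally $E_d/\kappa^2>1/11$, while $c_*^2\le1/1800<11^{-3}$ by \eqref{cstar}.
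\end{proof}

\section{Analytic dilation and regularization of the operator}

\subsection{Analytic dilation}

Let $\D=-i(X\cdot\nabla+3)$ and $g_\theta=e^{i\theta\D}g$. We fix $\theta=i\tau$, with $\tau>0$ small, and set
\[
H_F(\theta)=-e^{-2\theta}\Delta+e^{-\theta}V-e^\theta Fx .
\]
We use the following standard facts. The function $\varphi$ is dilation analytic and decays exponentially, and $P_\theta=|\varphi_\theta\rangle\langle\varphi_{\bar\theta}|$ is the Riesz projection of $H_0(\theta)$ at $E_0$ \cite{BC,Ag}. For $F>0$, the operator $H_F(\theta)$ is closed on $H^2\cap D(x)$, has $C_0^\infty$ as a core and $H_F(\bar\theta)$ as its adjoint, and has no spectrum in the open upper half-plane. For dilation analytic $f,g$ and $\im z>0$,
\begin{equation}\label{dil}
\langle f,(H_F-z)^{-1}g\rangle=\langle f_{\bar\theta},(H_F(\theta)-z)^{-1}g_\theta\rangle ;
\end{equation}
see \cite{He,HS}. The resonances are the eigenvalues of $H_F(\theta)$.

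We regularize by moving the eigenvalue $E_0$ away: $\widetilde H_F=H_F+P$ and $\widetilde H_F(\theta)=H_F(\theta)+P_\theta$. By the rank one resolvent formula, \eqref{dil} also holds for this pair. The next lemma is a form of the stability theorem of Herbst and Simon \cite{HS}; we include a short proof.

\begin{lemma}\label{stab}\sl
There is $\delta\in(0,1)$ such that $\|(\widetilde H_F(\theta)-z)^{-1}\|\le C$ for $|z-E_0|\le\delta$ and $F$ small.
\end{lemma}

\begin{proof}
The adjoint is the complex conjugate operator. So it suffices to exclude normalized $\psi_j\in C_0^\infty$ with $(\widetilde H_{F_j}(\theta)-E_0)\psi_j\to0$ and $F_j\to0$. We use the identity
\begin{equation}\label{num}
-\im e^{-\theta}\langle\psi,(H_F(\theta)-E_0)\psi\rangle=\sin3\tau\,\|\nabla\psi\|^2+\sin2\tau\,\langle\psi,V\psi\rangle+\kappa^2\sin\tau\,\|\psi\|^2 .
\end{equation}
It shows that $\psi_j$ is bounded in $H^1$. Any weak limit lies in the kernel of $H_0(\theta)+P_\theta-E_0$, which is trivial. Hence $P_\theta\psi_j\to0$, and $\psi_j\to0$ in $L^2(|X|\le C\ell_j)$ for some $\ell_j\to\infty$ with $F_j\ell_j\to0$.

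Outside this ball we use cut-offs at scale $\ell_j$ to split $\psi_j$ into three pieces: one in $\{|X^a|\le2\ell_j\}$ for each $a=1,2$, and one in $\{|X^1|,|X^2|\ge\ell_j\}$. Each piece is still annihilated by $H_{F_j}(\theta)-E_0$ in the limit. On the last piece $V\ge-o(1)$, so it tends to $0$ by \eqref{num}.

On the piece near $\{X^a=0\}$ we may replace $V$ by $-g_a/|X^a|$, and $x$ by $c_a(X_a)_1$. The resulting operator commutes with the dilated ground state projection $\pi_a$ of the atom $h_a=-\Delta_{X^a}-g_a/|X^a|$. On the range of $\pi_a$, the left side of \eqref{num} is at least $E_d\sin\tau\|\psi\|^2$. On the kernel of $\pi_a$ we have $\langle\psi,h_a\psi\rangle\ge(\Sigma_a/4-C\tau^2)\|\psi\|^2$, since the second atomic level is $\Sigma_a/4$ and $\pi_a$ is $\Oo(\tau)$-close to the orthogonal projection. There \eqref{num} is at least
\[
\big[(\Sigma_a/4-C\tau^2)\sin2\tau+\kappa^2\sin\tau\big]\|\psi\|^2,
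\]
and the bracket is positive for small $\tau$. So these pieces also tend to $0$, a contradiction.
\end{proof}

Consequently $\widetilde m(z)=\langle\varphi,\widetilde R(z)\varphi\rangle$ extends holomorphically to $|z-E_0|<\delta$. By strong resolvent convergence it tends to $(1+E_0-z)^{-1}$ there, locally uniformly. The eigenvalues of $H_F(\theta)$ in this disc are the zeros of $1-\widetilde m$. By Hurwitz's theorem there is exactly one near $E_0$. We write it as
\[
z_F=\re z_F-i\Gamma/2,\qquad \Gamma=\Gamma(F)\ge0 .
\]
We have $z_F\to E_0$, and, when $F\to0$ and $z\to E_0$,
\begin{equation}\label{mt}
1-\widetilde m(z)=(1+o(1))(z_F-z).
\end{equation}
We also note that, for $\im z>0$,
\begin{equation}\label{rank}
(H_F-z)^{-1}\varphi=\frac{\widetilde R(z)\varphi}{1-\widetilde m(z)} .
\end{equation}

\subsection{A bound up to the real axis}

\begin{lemma}\label{lap}\sl
For $|s-E_0|\le\delta/4$, $\varepsilon>0$, $d\in\R$ and $f\in D(\D)$,
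\[
\varepsilon\|\widetilde R(s+i\varepsilon)f\|^2\le C\|f\|\,\|\langle\D-d\rangle f\| .
\]
\end{lemma}

\begin{proof}
First let $\|f\|=1$, and let the $\D$-spectrum of $f$ lie in $[d-k,d+k]$, with $k\ge8/\delta$. The function $h(z)=\langle f,\widetilde R(z)f\rangle$ satisfies $|h|\le1/\im z$ in the upper half-plane. By Lemma \ref{stab} it extends to the disc, where $|h|\le C\|f_{\bar\theta}\|\|f_\theta\|\le Ce^{2\tau k}$.

Let $z_0=s+i\varepsilon$. We claim that $|h(z_0)|\le Ck$. This is clear if $\varepsilon\ge1/k$. Otherwise, consider
\[
h(z_0+\zeta)\exp(-ak\zeta^2-ia'k\zeta)\quad\text{on}\quad|\re\zeta|\le\delta/2,\ \ -\delta/4\le\im\zeta\le1/k .
\]
Choose $a$ large and then $a'$ large, both independent of $k$. This function is then bounded by $C$ on the vertical sides and on the bottom, and by $Ck$ on the top. The claim follows from the maximum principle. Thus $\varepsilon\|\widetilde R(z_0)f\|^2=\im h(z_0)\le Ck$.

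For general $f$, take $k=8\|\langle\D-d\rangle f\|/(\delta\|f\|)$. Write $f=\sum_{j\ge0}f_j$, where $|\D-d|\le k$ on $f_0$ and $2^{j-1}k<|\D-d|\le2^jk$ on $f_j$. Then $\|f_j\|\le C2^{-j}\|f\|$, so that $\sum_j(2^jk)^{1/2}\|f_j\|\le Ck^{1/2}\|f\|$.
\end{proof}

\section{Interior problem}

By Hypothesis 2 we can fix $\gamma$ with
\[
c_*\kappa^2/E_d<\gamma<\sqrt{E_d}/\kappa .
\]
In particular $c_*<\gamma<1$. We set
\[
G(X)=\max\{x,\gamma|X_1|,\gamma|X_2|\},\qquad\Omega=\{G<x_F\}.
\]
Then $G\asymp|X|$, and $G=x$ in a cone around the positive $x$-axis. Let $d(X)$ be the distance from $X$ to this half-axis.

\begin{lemma}\label{agmon}\sl
The Dirichlet realization of $H_F$ on $\Omega$ has an eigenvalue $\lambda=E_0+\Oo(F)$, with a real normalized eigenfunction $u$ such that, for some $b>0$,
\begin{equation}\label{Ag}
\big\|e^{S(G)+b\,d(X)\langle X\rangle^{-1/3}-C\langle X\rangle^{1/3}}\,(u,\nabla u)\big\|_{L^2(\Omega)}\le C .
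\end{equation}
The same bound holds for $\nabla^2u$ at distance at least $1$ from $\partial\Omega$. With a suitable sign, $u\to\varphi$ in $H^1(\R^6)$. The function $\varphi$ satisfies \eqref{Ag} on $\R^6$, with $S(G)$ replaced by $\kappa G$.
\end{lemma}

\begin{proof}
A cut-off of $\varphi$ is a quasimode with error $\Oo(F)$, which gives $\lambda$.

There is $a>0$ such that $n(t)^2\ge4a(1+t)^{-2/3}$ on $[0,x_F]$. We use the weight
\[
\rho=\rho_0(G)+b\,d(X)(1+G)^{-1/3},\qquad\rho_0(t)=\int_0^t\big(n(s)^2-2a(1+s)^{-2/3}\big)^{1/2}ds .
\]
Note that $\rho_0(t)\ge S(t)-C(1+t)^{1/3}$. The gradient of the second term of $\rho$ is at most $Cb(1+G)^{-1/3}$. Where $G=x$, its $x$-component is non-positive. Where $G>x$, we have $|\nabla G|\le\gamma$. Hence, for any fixed $\gamma'\in(\gamma,\sqrt{E_d}/\kappa)$, almost everywhere,
\[
|\nabla\rho|^2\le Cb^2(1+G)^{-2/3}+\begin{cases}\rho_0'(G)^2&\text{if }G=x,\\ \gamma'^2\rho_0'(G)^2&\text{if }G>x.\end{cases}
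\]
For small $b$ this gives
\begin{equation}\label{eik}
|\nabla\rho|^2+Fx\le\kappa^2-a(1+G)^{-2/3}\quad\text{in }\Omega .
\end{equation}

Let $\mathcal C$ be the union of the cones $\{|X^j|\le\eta|X_j|\}$, $j=1,2$, with $\eta$ small. In $\mathcal C$ we have $x\le(c_*+\eta)G/\gamma<G$, and so
\[
|\nabla\rho|^2+Fx\le\gamma'^2(\kappa^2-FG)+\frac{c_*+\eta}\gamma FG+C(1+G)^{-2/3}.
\]
The first two terms form an affine function of $FG\in[0,\kappa^2]$, which is smaller than $E_d$ at both ends. The IMS localization formula gives $H\ge\Sigma\one_{\mathcal C}-C\langle X\rangle^{-1}$. Using this, \eqref{eik} and $F\le C\langle X\rangle^{-1}$ on $\Omega$, we obtain, as forms on $H_0^1(\Omega)$,
\[
H_F-\lambda-|\nabla\rho|^2\ge\tfrac a2(1+G)^{-2/3}-C\one_{\{|X|\le C\}} .
\]
The left side has expectation zero in $e^\rho u$, whence $\|(1+G)^{-1/3}e^\rho u\|\le C$.

The bounds on the derivatives follow by elliptic estimates, since $V$ is $\Delta$-bounded with relative bound zero, $Fx$ is bounded on $\Omega$, and $\rho$ is uniformly Lipschitz. They make the family $u$ precompact in $H^1$. Every limit is $\pm\varphi$ by Hypothesis 1, and Fatou's lemma gives the last statement.
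\end{proof}

Let $\chi(t)=\chi_0(F^{1/3}(x_F-t))$, where $\chi_0$ is smooth, takes values in $[0,1]$, vanishes on $(-\infty,1/2]$ and equals $1$ on $[1,\infty)$. Our quasimode and its error are
\[
u^\sharp=\chi(x)\chi(\gamma|X_1|)\chi(\gamma|X_2|)\,u,\qquad\varrho=(H_F-\lambda)u^\sharp .
\]
By Lemma \ref{agmon}, $u^\sharp\to\varphi$, $\|\D u^\sharp\|\le C$, and $\varrho$ is exponentially small. The function $\varphi$ has a definite parity, so $\langle x\varphi,\varphi\rangle=0$. From the identity $(E_0-\lambda)\langle\varphi,u^\sharp\rangle=F\langle x\varphi,u^\sharp\rangle+\langle\varphi,\varrho\rangle$ we get
\begin{equation}\label{lam}
\lambda-E_0=o(F).
\end{equation}

We now localize in a tube. Let $L$ be a large constant and $J(X)=\chi_1(x-L)\chi_2(|Y|/x^{9/10})$. Here $\chi_1,\chi_2$ are smooth with values in $[0,1]$, $\chi_1$ passes from $0$ to $1$ on $[1,2]$, and $\chi_2$ passes from $1$ to $0$ on $[1,2]$. On the slab $(L,x_F)\times\R^5$ we set
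\[
v=Ju,\qquad f=[-\Delta,J]u,\qquad\varrho_1=-2\chi'(x)\partial_xv-\chi''(x)v .
\]
On the supports of $\nabla J$ and of $\varrho-\varrho_1$, apart from a fixed compact set, $d(X)\ge c|X|^{9/10}$. On the supports of $\varrho$ and $\varrho_1$, $S(G)=2\kappa^3/3F+\Oo(1)$. Since $\frac9{10}-\frac13>\frac59$, \eqref{Ag} yields
\begin{gather}
\|e^{S(x)+\langle X\rangle^{5/9}}f\|\le C,\label{f}\\
\|\varrho-\varrho_1\|_{H^1}\le Ce^{-2\kappa^3/3F-F^{-1/2}},\qquad
\|e^{cF^{1/3}|Y|}\varrho_1\|\le e^{-2\kappa^3/3F+CF^{-1/3}}.\label{rho}
\end{gather}

\section{Reduced problem}

The function $v$ vanishes on the boundary of the slab and solves
\begin{equation}\label{tube}
(-\partial_x^2+K+n^2-Z/x)v=f-Wv,\qquad W=(U+Z/x+E_0-\lambda)\one_{\supp J}.
\end{equation}
For a large constant $C_0$, independent of $L$, let
\[
w(x)=C_0\big(x^{-11/10}+x^{-2}n(x)^{-3}\big)+|\lambda-E_0| .
\]
By \eqref{U} and \eqref{lam}, and because $n\ge F^{1/3}$ on $[0,x_F]$,
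\begin{equation}\label{w}
|W|\le w,\qquad\int_\ell^{x_F}\frac wn\,dx\le C\ell^{-1/10}+o(1)\quad(\ell\ge L).
\end{equation}
For $L$ large and $F$ small, $|Z|/x+w\le n^2/2$ on $[L,x_F]$.

\subsection{One-dimensional estimates}

For $E\ge0$ and $L\le x\le x_F$ we define
\begin{gather*}
n_E=(n^2+E)^{1/2},\qquad A_E=\Ai(F^{-2/3}n_E^2),\qquad\nu_E=A_E'/A_E,\\
\alpha_E(x)=A_E(x)\exp\int_x^{x_F}\frac{Z\,dt}{2t\nu_E(t)},\qquad\alpha^\circ(x)=x^{-Z/2\kappa}e^{\kappa x}.
\end{gather*}
The scales of the problem are
\[
\Pi_F=\frac{F^{1/6}}{2\sqrt{\pi\kappa}}\Big(\frac{4\kappa^2}F\Big)^{Z/2\kappa}e^{-2\kappa^3/3F},\qquad\Lambda=\Pi_F\,\mathcal I_F^{1/2},\qquad E_*=\Big(1+\frac B\kappa\Big)F^{2/3},
\]
where $B=0$ if $\beta=0$. By \eqref{IF}, $\Lambda\ge e^{-2\kappa^3/3F-CF^{-1/3}}$, $\Pi_Fe^{-\kappa E_*/F}=o(\Lambda)$, and the region $|\pp|^2>E_*$ contributes $o(\mathcal I_F)$ to $\mathcal I_F$.

\begin{lemma}\label{ode}\sl
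If $L$ is large enough, the following holds for small $F$.
\begin{enumerate}
\item For all $E\ge0$, $\alpha_E''=(n_E^2-Z/x+e_E)\alpha_E$ with $|e_E|\le w$.
\item The Dirichlet Green function $g_E$ of $-\partial_x^2+n_E^2-Z/x-w$ on $(L,x_F)$ is positive and decreasing in $E$, and
\[
g_E(x,x')\le C\frac{\alpha_E(x')}{\alpha_E(x)n(x)} .
\]
\item $\alpha_E(x)$ is decreasing in $E$. Uniformly for $E\le E_*$,
\[
\alpha_E(x)\asymp\alpha_0(x)e^{-E\nu_0(x)/F},\qquad\alpha_E(x)\le C\alpha_E(L)e^{S(x)+Cx^{1/3}},
\]
and, for bounded $x$,
\[
\alpha_E(x)=(1+o(1))\,\Pi_Fe^{-\kappa E/F}\alpha^\circ(x).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The asymptotics of $\Ai'/\Ai$ on $[1,\infty)$ give
\[
n_E\le\nu_E\le n_E+CF/n_E^2,\qquad|\partial_x\nu_E|\le CF/n_E,\qquad|\partial_E\nu_E|\le C/n_E .
\]

(1) Direct computation gives $e_E=(Z/2x\nu_E)^2-(Z/2x\nu_E)'=\Oo(x^{-2}n^{-3})$.

(2) Positivity and monotonicity hold because the potential is positive. We have $\alpha_E'/\alpha_E\ge\frac34n_E$ and $n_E^3\ge F$, so $\alpha_E^2n_E$ is increasing in $x$. Since $n_E^2$ is affine and positive, $\int_x^tn_E\ge\frac23(t-x)n_E(x)$. Hence $\int_x^{x_F}\alpha_E^{-2}\le C/(\alpha_E^2n_E)(x)$. The Dirichlet Green function of the equation in (1) is therefore at most $C\mathcal G$, where
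\[
\mathcal G(x,x')=\frac{\alpha_E(\min(x,x'))}{(\alpha_En_E)(\max(x,x'))}.
\]
The monotonicity of $\alpha_E^2n_E$ gives
\[
\mathcal G(x,t)\mathcal G(t,x')\le\frac{\mathcal G(x,x')}{n(t)},\qquad\mathcal G(x,x')\le\frac{\alpha_E(x')}{\alpha_E(x)n(x)} .
\]
By \eqref{w}, the Neumann series in the perturbation $w+e_E$ converges for large $L$, and it gives $g_E\le C\mathcal G$.

(3) Since $\int_L^{x_F}t^{-1}n^{-3}dt=\Oo(F^{-1/3})$, we have
\[
\partial_E\log\alpha_E=-\nu_E/F+\Oo(F^{-1/3}),\qquad\nu_E/F\ge F^{-2/3}.
\]
This proves the monotonicity. Together with $E_*^2/(Fn)=\Oo(1)$, it proves the first estimate. The second follows by integrating $\alpha_E'/\alpha_E\le n+CF^{2/3}/n+C/(xn)$. The third follows from the asymptotics of $\Ai$, from $E_*^2/F\to0$, and from
\[
\int_x^{x_F}\frac{dt}{t\nu_E}=\int_x^{\kappa^2/F}\frac{dt}{tn}+\Oo(F^{1/3})=\frac1\kappa\log\frac{4\kappa^2}{Fx}+o(1).\qedhere
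\]
\end{proof}

\subsection{The field-free amplitude}

\begin{proposition}\label{amp}\sl
The limit
\begin{equation}\label{a}
\am(\omega)=\lim_{x\to+\infty}x^{-Z/2\kappa}e^{\kappa x}\int_{\R^5}\psi_\omega(\qq)\,\varphi(x,Y)\,dY
\end{equation}
exists uniformly in $\omega\in S^2$. If $\varphi$ is the positive ground state, then $\am(\omega)>0$ for every $\omega$.
\end{proposition}

\begin{proof}
We mark by $\circ$ the values of $f,W,w,e_E$ at $F=E=0$, $u=\varphi$, $\lambda=E_0$. By Lemmas \ref{coul} and \ref{agmon} and the trace theorem, we may insert $J$ in \eqref{a}. Let
\[
h=\int\psi_\omega J\varphi\,dY,\qquad\bar h=\int\psi_\omega J|\varphi|\,dY,\qquad\bar f=\int\psi_\omega|f^\circ|\,dY .
\]
Since $5/9>1/2$, \eqref{f} gives $\int_x^\infty\alpha^\circ\bar f\le Ce^{-x^{5/9}/2}$. Kato's inequality and $K\psi_\omega=0$ give
\[
-\bar h''+(\kappa^2-Z/x-w^\circ)\bar h\le\bar f .
\]
The proof of Lemma \ref{ode}(2) applies at $F=0$ on $(L,\infty)$. As $\bar h$ decays and vanishes at $L$, we get $\alpha^\circ\bar h\le C$.

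The Wronskian $I=(\alpha^\circ)'h-\alpha^\circ h'$ satisfies $I(L)=0$ and
\begin{equation}\label{I}
I'=\alpha^\circ\int\psi_\omega\big(f^\circ-W^\circ J\varphi+e^\circ J\varphi\big)dY,\qquad|I'|\le\alpha^\circ\bar f+2w^\circ\alpha^\circ\bar h .
\end{equation}
So $I$ has a limit at $+\infty$, uniformly in $\omega$. From $h(x)=\alpha^\circ(x)\int_x^\infty I\,(\alpha^\circ)^{-2}$ we obtain \eqref{a}, with
\begin{equation}\label{Ilim}
I(+\infty)=2\kappa\,\am(\omega).
\end{equation}

Now let $\varphi>0$, so that $h=\bar h$, and suppose that $\am(\omega)=0$. By \eqref{I}, the function $\mu(x)=\sup_{t\ge x}\alpha^\circ h$ satisfies $\mu(x)\le Cx^{-1/10}\mu(x)+Ce^{-x^{5/9}/2}$. Thus $\alpha^\circ h\le Ce^{-x^{5/9}/2}$. We contradict this by proving that
\begin{equation}\label{low}
h(x)\ge e^{-\kappa x-C\sqrt x}\quad\text{for large }x.
\end{equation}

Fix $x$, and let $\ell=\sqrt x$. The two components of $X^0$ orthogonal to the field depend only on $Y$. So there is a ball $O\subset\{|Y|\le3\ell\}$ of radius $\ell$ such that $|X^0|\ge\ell$ on $\R\times O$. On this cylinder $\varphi$ is a supersolution of $-\Delta+\kappa^2+g_0/\ell$. Harnack's inequality \cite{AS}, applied along a chain of unit balls, gives $\varphi\ge e^{-C\ell}$ on $\{0\}\times O$.

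Let $\phi_O$ be the Dirichlet ground state of $O$, with maximum $1$ and eigenvalue $\lambda_O=\Oo(\ell^{-2})$. By the maximum principle, for $t\ge0$,
\[
\varphi(t,Y)\ge e^{-C\ell}\exp\big(-t(\kappa^2+g_0/\ell+\lambda_O)^{1/2}\big)\phi_O(Y).
\]
Taking $t=x$ and using $\psi_\omega\ge1$ proves \eqref{low}.
\end{proof}

We set
\[
\mathcal A^2=\frac1{4\pi}\int_{S^2}\am(\omega)^2d\omega,\qquad
\T(\pp)=\frac{2\kappa}{(2\pi)^{5/2}}\,\Pi_F\,\Nn(k)\,\am(\omega)\,e^{-\kappa|\pp|^2/F},
\]
so that $\|\T\|^2=4\kappa^2(2\pi)^{-5}\mathcal A^2\Lambda^2$.

\subsection{The quasimode at the exit from the barrier}

For real $s$ let
\[
\T_s(\pp)=\int\Ai\big(F^{-2/3}(|\pp|^2-s-Fx)\big)\,\hat\varrho_1(x,\pp)\,dx .
\]

\begin{proposition}\label{exit}\sl
With $\Rc=F^{1/6}\Lambda$, one has
\begin{equation}\label{mom}
\|\varrho_1\|\le C\Rc,\qquad\|T\varrho_1\|\le CF^{2/3}\Rc,\qquad\||Y|^2\varrho_1\|\le CF^{-4/3}\Rc .
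\end{equation}
Moreover $\|\T_s+\T\|=o(\Lambda)$, uniformly for $|s-E_0|\le F$.
\end{proposition}

\begin{proof}
{\it Step 1: a majorant.} Let $\bar v=(-\partial_x^2+K+n^2-Z/x-w)^{-1}|f|$, with Dirichlet conditions on the slab. By \eqref{tube} and the comparison principle, $|v|\le\bar v$. For $E=|\pp|^2\le E_*$, Lemmas \ref{coul} and \ref{ode} and \eqref{f} give
\[
|\hat{\bar v}(x,\pp)|\le\frac{C\Nn(k)}{\alpha_E(x)n(x)}\int\alpha_E(x')e^{C\sqrt{|\qq'|}}|f(X')|\,dX'\le\frac{C\Nn(k)\alpha_E(L)}{\alpha_E(x)n(x)} .
\]
For the remaining energies, the monotonicity of $g_E$ gives
\[
\|\one_{K>E_*}\bar v(x)\|\le\int g_{E_*}(x,x')\|f(x')\|\,dx'\le\frac{C\alpha_{E_*}(L)}{\alpha_{E_*}(x)n(x)} .
\]
Put $\bar\alpha_E=\alpha_{\min(E,E_*)}$, so that $\alpha_E\le\bar\alpha_E$, and let $\bar\alpha_K(x)$ be the corresponding function of $K$. The two bounds imply $\|\bar\alpha_K(x)\bar v(x)\|\le C\Lambda/n(x)$.

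By Lemma \ref{ode}(3), $\bar\alpha_E(x)\asymp\alpha_0(x)(e^{-tE}+e^{-tE_*})$ for all $E\ge0$, with $t=\nu_0(x)/F$. The operator $e^{-tK}+e^{-tE_*}$ preserves positivity. Hence, for $g\in L^2(\R^5)$,
\begin{equation}\label{key}
|g|\le\bar v(x,\cdot)\quad\Longrightarrow\quad\|\bar\alpha_K(x)g\|\le C\Lambda/n(x).
\end{equation}

{\it Step 2: proof of \eqref{mom}.} On $[x_F-2F^{-1/3},x_F]$ we have $\bar\alpha_E\asymp1$ and $n\asymp F^{1/3}$. By \eqref{key}, the $L^2$ norm of $v$ over this layer is $\Oo(F^{-1/2}\Lambda)$. There
\[
Tv=(\lambda+Fx-U)v+f .
\]
On the support of $v$ the coefficient is $\Oo(F^{2/3})$, and its $x$-derivative is $\Oo(F)$. By Lemma \ref{agmon}, $f$ and, away from $x=x_F$, $\partial_xf$ are $\Oo(F^N\Lambda)$ in this layer for every $N$.

Since $K\ge0$ commutes with $\partial_x$, we have $\|\partial_x^2g\|\le\|Tg\|$. Interior estimates with cut-offs in $x$ at scale $F^{-1/3}$ therefore give, over $\supp\chi'$,
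\[
\|\partial_x^jv\|\le CF^{j/3-1/2}\Lambda\quad(j\le2),\qquad\|T\partial_x^jv\|\le CF^{(j+2)/3-1/2}\Lambda\quad(j\le1).
\]
The first two bounds in \eqref{mom} follow. For the third, use the first one on $\{|Y|\le C'F^{-2/3}\}$ and \eqref{rho} on the complement, with $C'$ large.

{\it Step 3: Green's formula.} On $\supp\chi'$, the Airy factor in $\T_s$ differs from $\alpha_E$ by $\Oo(F^{1/3})$, uniformly in $E=|\pp|^2$. Also $\int\|\varrho_1(x)\|dx\le C\Lambda$. So $\T_s=\int\alpha_E\hat\varrho_1dx+\Oo(F^{1/3}\Lambda)$ in $L^2(d\pp)$.

The function $\chi v$ vanishes near both ends of the slab. It solves \eqref{tube} with right side $\chi(f-Wv)+\varrho_1$. Pairing with $\alpha_E$ and using Lemma \ref{ode}(1), we find
\begin{equation}\label{green}
\int\alpha_E\hat\varrho_1\,dx=-\int\alpha_E\,\chi\,\big(\hat f-\widehat{Wv}+e_E\hat v\big)\,dx .
\end{equation}

Fix $\ell>L$, and consider first the part $x>\ell$ of the right side. By \eqref{key} and \eqref{w}, the terms containing $v$ have $L^2(d\pp)$ norm at most
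\[
C\Lambda\int_\ell^{x_F}\frac wn\,dx\le\big(C\ell^{-1/10}+o(1)\big)\Lambda .
\]
The estimates of Step 1 show that the term containing $f$ has norm at most $(Ce^{-\ell^{5/9}/2}+o(1))\Lambda$.

Now consider the part $x\le\ell$. The energies $E>E_*$ contribute $\Oo(\alpha_{E_*}(L))=o(\Lambda)$. For $E\le E_*$ we integrate over a fixed compact subset of $\R^6$. On it $u\to\varphi$ in $H^1$, $\Phi_\pp-\psi_\omega\to0$ and $e_E\to e^\circ$. By Lemma \ref{ode}(3) and \eqref{I}, this part equals
\[
-(2\pi)^{-5/2}\,\Nn(k)\,\Pi_Fe^{-\kappa E/F}\big(I(\ell)+o(1)\big),
\]
uniformly in $\pp$. We let $F\to0$ and then $\ell\to\infty$, and conclude by \eqref{Ilim}.
\end{proof}

\section{Comparison between the operators $\widetilde H_F$ and $H^0_F$}

\begin{proposition}\label{ext}\sl
There is a real number $\Theta_F$ such that, for $|s-E_0|\le\delta/4$ and $z=s+i\varepsilon$,
\[
\limsup_{\varepsilon\to0}\sqrt\varepsilon\,\big\|\widetilde R(z)\varrho_1-e^{-i\Theta_F}(H_F^0-z)^{-1}\varrho_1\big\|\le C\Rc .
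\]
\end{proposition}

\begin{proof}
We divide $\varrho_1$ by $\Rc$, so that \eqref{mom} holds with $\Rc=1$. For $t\ge0$ let
\[
\xi(t)=\kappa^2/F+Ft^2,\qquad\sigma=1+Ft,\qquad(\mathcal U_tg)(X)=e^{i(Ftx-F^2t^3/3)}g(X-\xi(t)\mathbf e).
\]
Then $\xi\asymp\sigma^2/F$ and $\dot\xi/\xi\le CF/\sigma$. The Avron--Herbst formula reads
\[
e^{-itH_F^0}\varrho_1=\mathcal U_t\psi(t),\qquad\psi(t)=e^{-itT}\mathcal U_0^{-1}\varrho_1 .
\]

{\it Step 1: moments.} Since $-\Delta_\qq|\qq|^{-1}\ge0$, we have $\re\langle-\Delta_\qq\psi,|\qq|^{-1}\psi\rangle\ge0$. Hence $\|\Delta\psi\|\le C\|T\psi\|\le CF^{2/3}$ for all $t$. For $N(t)=\||X|^2\psi(t)\|$ we have
\[
\||X|\nabla\psi\|^2\le N\|\Delta\psi\|+6\|\psi\|^2,\qquad\dot N\le4\||X|\nabla\psi\|+12\|\psi\| ,
\]
as one justifies by approximating $|X|^2$ with bounded weights. Thus $\dot N\le C(F^{1/3}\sqrt N+1)$, and $N(0)\le CF^{-4/3}$. For $j\le2$ it follows that
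\begin{equation}\label{psi}
\||X|^j\psi\|\le C(F^{-2/3}\sigma)^j,\qquad\|\nabla^j\psi\|\le CF^{j/3},\qquad\||X|\nabla\psi\|\le CF^{-1/3}\sigma .
\end{equation}

{\it Step 2: a parametrix.} Let $\zeta_t(X)=\zeta(X/\xi(t))$, where $\zeta\in C_0^\infty(\R^6)$ equals $1$ near $0$ and $\mathbf e+\supp\zeta$ lies in the cone of \eqref{U}. Set
\[
\Theta(t)=-\int_0^t\frac Z\xi,\qquad\Psi(t)=e^{-i\Theta(t)}\mathcal U_t\,\zeta_t\psi(t).
\]
Then $\Psi(0)=\varrho_1$, and
\[
(\widetilde H_F-i\partial_t)\Psi=e^{-i\Theta}\mathcal U_t\,\eta+P\Psi,\qquad\eta=a_0\psi+a_1\cdot\nabla\psi,
\]
where
\[
a_0=\big(U(X+\xi\mathbf e)+Z/\xi\big)\zeta_t-\Delta\zeta_t-i\partial_t\zeta_t,\qquad a_1=-2\nabla\zeta_t .
\]
These coefficients are supported in $\{|X|\le C\xi\}$ and satisfy
\[
|a_0|\le C\frac{|X|}{\xi^2}+C\frac F\sigma\frac{|X|^2}{\xi^2},\qquad|\nabla a_0|\le\frac{CF}{\sigma\xi},\qquad|a_1|\le C\frac{|X|}{\xi^2},\qquad|\nabla a_1|\le\frac C{\xi^2}.
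\]
Together with \eqref{psi}, this gives
\[
\|\eta\|\le CF^{4/3}\sigma^{-3},\qquad\xi\|\nabla\eta\|\le CF^{2/3},\qquad\||X|\eta\|\le CF^{2/3}\sigma^{-1}.
\]
Now $\mathcal U_t^{-1}\D\,\mathcal U_t=(X+\xi\mathbf e)\cdot(-i\nabla+Ft\mathbf e)-3i$. Therefore
\[
\|\langle\D-Ft\xi\rangle\,\mathcal U_t\eta\|\le C\big(\|\eta\|+\xi\|\nabla\eta\|+Ft\||X|\eta\|\big)\le CF^{2/3}.
\]
Lemma \ref{lap}, with $d=Ft\xi$, gives $\sqrt\varepsilon\|\widetilde R(z)\mathcal U_t\eta\|\le CF\sigma^{-3/2}$. It also gives $\sqrt\varepsilon\|\widetilde R(z)P\Psi\|\le Ce^{-c\xi}$, since $\varphi$ decays exponentially. Both bounds have integral $\Oo(1)$ over $t\ge0$. From the identity
\[
\widetilde R(z)\varrho_1=i\int_0^\infty e^{izt}\Psi\,dt-i\int_0^\infty e^{izt}\widetilde R(z)(\widetilde H_F-i\partial_t)\Psi\,dt
\]
we conclude that
\[
\sqrt\varepsilon\,\Big\|\widetilde R(z)\varrho_1-i\int_0^\infty e^{izt}\Psi\,dt\Big\|\le C .
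\]

{\it Step 3.} Let $\Theta_F=\Theta(+\infty)$. By \eqref{psi}, $\|\Psi(t)-e^{-i\Theta_F}e^{-itH_F^0}\varrho_1\|\le C/\sigma$. For fixed $F$, $\sqrt\varepsilon\int_0^\infty e^{-\varepsilon t}\sigma^{-1}dt\to0$ as $\varepsilon\to0$. This completes the proof.
\end{proof}

For a Borel set $\B\subset\R^5$, let $\one_\B$ be the projection that multiplies $\hat g(x,\pp)$ by the indicator of $\B$. The functions $F^{-1/6}\Ai(F^{-2/3}(E-s-Fx))$, $s\in\R$, are the normalized generalized eigenfunctions of $-\partial_x^2-Fx+E$. So the spectral measure of $\one_\B\varrho_1$ for $H_F^0$ has the density $F^{-1/3}\|\T_s\|^2_{L^2(\B)}$, which is continuous in $s$. Hence
\begin{equation}\label{dens}
\lim_{\varepsilon\to0}\varepsilon\|\one_\B(H_F^0-s-i\varepsilon)^{-1}\varrho_1\|^2=\pi F^{-1/3}\|\T_s\|^2_{L^2(\B)} .
\end{equation}

\section{Main results}

We now combine Propositions \ref{phys}, \ref{amp}, \ref{exit} and \ref{ext}. Recall that $\mathcal A^2$ is the mean square of the amplitude \eqref{a}.

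\begin{theorem}\label{main}\sl
Assume Hypotheses 1 and 2, and let $\Gamma(F)=-2\im z_F$ be the width of the resonance of $H_F$ near $E_0=-\kappa^2$. Let $F\to0^+$.
\begin{enumerate}
\item If $M_1=M_2=M$, then
\[
\Gamma(F)=(C_1+o(1))\,F^{\frac{11}6-\frac Z\kappa}\exp\left(-\frac{4\kappa^3}{3F}-3\Big(\frac{\pi^2M\kappa}{2F}\Big)^{1/3}\right),
\]
where
\[
C_1=\frac{\sqrt M}{8\pi^2}\Big(\frac{\pi\sqrt M}{4\kappa}\Big)^{1/3}\Big(\frac\pi{6\kappa}\Big)^{1/2}(4\kappa^2)^{Z/\kappa}\mathcal A^2 .
\]
\item If $M_1\ne M_2$, then
\[
\Gamma(F)=(C_2+o(1))\,F^{\frac52-\frac Z\kappa}\exp\Big(-\frac{4\kappa^3}{3F}\Big),\qquad C_2=\frac{2\kappa\,(4\kappa^2)^{Z/\kappa}}{(8\pi\kappa)^{5/2}}\,\mathcal A^2 .
\]
\end{enumerate}
If $E_0$ is the ground state energy, then $\mathcal A>0$. In particular, with no further assumption and with positive constants, (1) holds for the ground states of $H_2^+$, $D_2^+$ and $T_2^+$, and (2) holds for those of $HD^+$, $HT^+$ and $DT^+$.
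\end{theorem}

\begin{proof}
By \eqref{rho} and \eqref{mom}, $\|\varrho\|\le C\Rc$ and $\|\langle\D\rangle(\varrho-\varrho_1)\|\le\Rc$. Let $c_F=\langle\varphi,u^\sharp\rangle$, which tends to $1$.

We first locate $z_F$. Take $z=\lambda+i\Rc$. By \eqref{mt} and \eqref{rank},
\[
\|(H_F-\bar z)^{-1}\varphi\|^2=\Rc^{-1}\im\langle\varphi,(H_F-z)^{-1}\varphi\rangle\le\frac C{\Rc\,|z_F-z|}.
\]
Since $c_F=\langle(H_F-\bar z)^{-1}\varphi,\varrho-i\Rc u^\sharp\rangle$, we get $|z_F-\lambda|\le C\Rc$.

Now let $s$ be real with $|s-\re z_F|\le\Rc$, and let $z=s+i\varepsilon$. From $(\widetilde H_F-\lambda)u^\sharp=\varrho+c_F\varphi$ we obtain
\[
c_F\widetilde R(z)\varphi=u^\sharp-\widetilde R(z)\varrho-(\lambda-z)\widetilde R(z)u^\sharp .
\]
We apply Lemma \ref{lap} to $u^\sharp$ and to $\varrho-\varrho_1$, and Proposition \ref{ext} to $\varrho_1$. This gives
\[
\limsup_{\varepsilon\to0}\sqrt\varepsilon\,\big\|c_F\widetilde R(z)\varphi+e^{-i\Theta_F}(H_F^0-z)^{-1}\varrho_1\big\|\le C\Rc=o(F^{-1/6}\Lambda).
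\]
By \eqref{dens} and Proposition \ref{exit}, uniformly in $\B$ and $s$,
\begin{equation}\label{flux}
\limsup_{\varepsilon\to0}\Big|\varepsilon\|\one_\B\widetilde R(s+i\varepsilon)\varphi\|^2-\pi F^{-1/3}\|\T\|^2_{L^2(\B)}\Big|=o(F^{-1/3}\Lambda^2).
\end{equation}

Take $\B=\R^5$ and $s=\re z_F$. Then $\varepsilon\|\widetilde R(z)\varphi\|^2=\im\widetilde m(z)$ tends to $\im\widetilde m(s)$, which equals $(1+o(1))\Gamma/2$ by \eqref{mt}. Therefore
\begin{align*}
\Gamma&=2\pi F^{-1/3}\big(\|\T\|^2+o(\Lambda^2)\big)\\
&=\big(\mathcal A^2+o(1)\big)\frac{2\kappa}{(2\pi)^5}\Big(\frac{4\kappa^2}F\Big)^{Z/\kappa}e^{-4\kappa^3/3F}\,\mathcal I_F .
\end{align*}
Inserting the value of $\mathcal I_F$ gives (1) and (2). The last assertions follow from Propositions \ref{amp} and \ref{phys}.
\end{proof}

\begin{theorem}\label{fragments}\sl
Assume in addition that $\mathcal A>0$. Let $\mathbb P_F$ be the probability measure on $\R^5$ with density proportional to $\Nn(k)^2\am(\omega)^2e^{-2\kappa|\pp|^2/F}$. Then, uniformly in the Borel set $\B$,
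\[
\lim_{F\to0}\ \limsup_{\varepsilon\to0}\ \Big|\,2\varepsilon\int_0^\infty e^{-2\varepsilon t}\|\one_\B e^{-itH_F}\varphi\|^2dt-\mathbb P_F(\B)\Big|=0 .
\]
\end{theorem}

\begin{proof}
By Plancherel's theorem and \eqref{rank}, the time average equals
\[
\frac1\pi\int_\R\frac{\varepsilon\|\one_\B\widetilde R(s+i\varepsilon)\varphi\|^2}{|1-\widetilde m(s+i\varepsilon)|^2}\,ds .
\]
We restrict the integral to $|s-\re z_F|\le\Rc$ and apply Fatou's lemma. By \eqref{mt}, \eqref{flux} and $\Gamma=o(\Rc)$, its lower limit is at least
\[
\frac{\mathbb P_F(\B)-o(1)}\pi\int_{-\Rc}^{\Rc}\frac{\Gamma/2}{s^2+\Gamma^2/4}\,ds=\mathbb P_F(\B)-o(1).
\]
The same bound for the complement of $\B$ gives the opposite inequality.
\end{proof}

\begin{remark}\sl
For equal masses, $k^2$ is the energy of the relative motion of the nuclei. Under $\mathbb P_F$ it is asymptotically Gaussian, with mean $k_*^2=(\pi\sqrt MF/4\kappa)^{2/3}$ and variance $k_*^2F/3\kappa$. The direction of the explosion has density proportional to $\am(\omega)^2$.
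\end{remark}

\begin{remark}\sl
Theorem \ref{main} also applies to simple excited levels that satisfy Hypothesis 2. For these we have not proved that $\mathcal A\neq0$; if $\mathcal A=0$, the theorem is only an upper bound. We do not treat the case where Hypothesis 2 fails, in which dissociation is expected to dominate.
\end{remark}

\begin{remark}\sl
The masses are fixed, and the estimates are not uniform as $M\to\infty$. The exponent in (1) omits a term of order $k_*^4/F\asymp M^{2/3}F^{1/3}$, so one should expect the formula to be numerically accurate only for $F\ll M^{-2}$. This regime is opposite to the Born--Oppenheimer limit of \cite{GKMSS}.
\end{remark}

\end{document}
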